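\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Distance cliques and distance colorings of graphs with forbidden cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ with maximum degree $\Delta$, let $\omega'_t(G)$ be the largest number of edges that are pairwise within distance $t$ in the line graph of $G$.
Working on a problem of Erd\H os and Ne\v set\v ril, Cambie, Cames van Batenburg, de Joannis de Verclos, and Kang proved that $\omega'_t(G)\le\Delta^t$ if $G$ is $C_{2t+1}$-free, and they asked about other cycle lengths.
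We show that the same bound holds for large $\Delta$ when any one odd length $\ell\ge 2t+1$ is forbidden.
When an even length $\ell\ge 2t$ is forbidden, we show that the largest graphs whose line graphs have diameter at most $t$ have $\Theta(\Delta^{\lceil t/2\rceil})$ edges.
This is also the order of the largest value of $\omega'_t(G)$ if in addition $\ell\ge 3t-3$.

We also answer a question of Kang and Pirot on the distance-$t$ chromatic number for odd $t$.
They proved that forbidding an odd cycle of length at least $3t$ lowers its largest value from $\Theta(\Delta^t)$ to $\Theta(\Delta^t/\log\Delta)$, and asked whether there is a critical odd length.
We prove that the critical length exists and equals $3t$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
We write $\Delta(G)$ for the maximum degree of a graph $G$ and $C_\ell$ for the cycle of length $\ell$, and we call $G$ {\it $C_\ell$-free} if no subgraph of $G$ is a copy of $C_\ell$.
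A {\it $t$-strong clique} of $G$ is a set of edges that are pairwise within distance $t$ in the line graph of $G$.
Equivalently, every two of its edges have endpoints that are joined by a path of length at most $t-1$.
The largest size of a $t$-strong clique of $G$ is denoted by $\omega'_t(G)$.
Asymptotic notation refers to $\Delta\to\infty$, with $t$ and the forbidden cycle length fixed.

In the 1980s, Erd\H os and Ne\v set\v ril (see~\cite{Erdos}) asked how many edges a graph of maximum degree $\Delta$ can have if its line graph has diameter at most $t$, that is, if its whole edge set is a $t$-strong clique.
The case $t=2$ is well understood.
Chung et al.~\cite{CGTT} proved the bound $1.25\Delta^2$, which is attained by blowups of $C_5$.
Faudree et al.~\cite{FSGT} conjectured the same bound for $\omega'_2(G)$, and a proof was recently announced by Lu et al.~\cite{LQYS}.

For $t=2$, the effect of a forbidden cycle is also known, and it depends on parity.
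Cames van Batenburg, Kang, and Pirot~\cite{CKP} proved that $\omega'_2(G)\le\Delta(G)^2$ if $G$ is $C_\ell$-free for some odd $\ell\ge5$ and $\Delta(G)$ is large, whereas a forbidden even cycle makes $\omega'_2(G)$ linear in $\Delta(G)$.
Cho, Choi, Kim, and Park~\cite{CCKP} found the best possible leading coefficient: for $k\ge3$, every $C_{2k}$-free graph satisfies $\omega'_2(G)\le(2k-1)\Delta(G)+(2k-1)^2$.

Much less is known for $t\ge3$.
Cambie, Cames van Batenburg, de Joannis de Verclos, and Kang~\cite{CCJK} proved that $\omega'_t(G)\le1.5\Delta(G)^t$ for every graph $G$, and they obtained a better bound when one particular cycle is forbidden.
Let
\[
T_t(\Delta)=\Delta\sum_{i=0}^{t-1}(\Delta-1)^i=\Delta^t-(t-2)\Delta^{t-1}+O(\Delta^{t-2}).
\]

\begin{theorem}[\cite{CCJK}]\label{thm:CCJK}
For $t\ge2$, if $G$ is a $C_{2t+1}$-free graph with maximum degree $\Delta$, then $\omega'_t(G)\le T_t(\Delta)\le\Delta^t$.
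\end{theorem}

If $t\in\{2,3,4,6\}$ and $\Delta-1$ is a prime power, then $\omega'_t(G)=T_t(\Delta)$ for the incidence graph $G$ of a generalized $t$-gon of order $\Delta-1$, which is bipartite and has girth $2t$.
For even $\ell\ge2t$, it is noted in~\cite{CCJK} that estimates of Kang and Pirot~\cite{KP18} give $\omega'_t(G)=o(\Delta^t)$ for $C_\ell$-free graphs.
The discussion of Theorem~\ref{thm:CCJK} in that paper raises the following problem.

\begin{problem}[\cite{CCJK}]\label{prob:clique}
Does a bound similar to that of Theorem~\ref{thm:CCJK} hold when an odd cycle of length greater than $2t+1$ is forbidden?
What is the effect of forbidding an even cycle?
\end{problem}

\bigskip

Parity plays a similar role in distance coloring.
The {\it distance-$t$ chromatic number} $\chi_t(G)$ is the least number of colors in a vertex coloring of $G$ in which distinct vertices within distance $t$ receive distinct colors.
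Greedy coloring gives $\chi_t(G)\le\Delta(G)^t+1$.
Alon and Mohar~\cite{AM} showed that large girth saves a logarithmic factor, and they asked at which girth the saving begins.
Kang and Pirot~\cite{KP18} studied the same question with a single forbidden cycle.
Let $\chi_t(\Delta,\ell)$ be the maximum of $\chi_t(G)$ over all $C_\ell$-free graphs $G$ with $\Delta(G)\le\Delta$.

\begin{theorem}[\cite{KP18}]\label{thm:KP}
Let $t\ge1$ and $\ell\ge3$.
\begin{itemize}
\item[\rm(i)] If $\ell$ is even and $\ell\ge2t+2$, then $\chi_t(\Delta,\ell)=\Theta(\Delta^t/\log\Delta)$.
\item[\rm(ii)] If $\ell$ is odd and $t$ is even, then $\chi_t(\Delta,\ell)=\Theta(\Delta^t)$.
\item[\rm(iii)] If $\ell$ and $t$ are odd and $\ell\ge3t$, then $\chi_t(\Delta,\ell)=\Theta(\Delta^t/\log\Delta)$.
\end{itemize}
\end{theorem}

Among the odd lengths, this leaves those below $3t$ for odd $t$.
Kang and Pirot asked whether the condition $\ell\ge3t$ can be weakened, and they posed the following analogue of the question of Alon and Mohar.

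\begin{problem}[\cite{KP18}]\label{prob:color}
For odd $t$, is there a critical odd length $\ell_t$ such that, for odd $\ell$, the function $\chi_t(\Delta,\ell)$ is $\Theta(\Delta^t)$ if $\ell<\ell_t$ and $\Theta(\Delta^t/\log\Delta)$ if $\ell\ge\ell_t$?
\end{problem}

Our first result answers the first question of Problem~\ref{prob:clique} in the affirmative, for all the lengths in question.
Recall that the case $t=2$ is in~\cite{CKP}.

\begin{theorem}\label{thm:odd}
For $t\ge3$ and odd $\ell\ge2t+1$, if $G$ is a $C_\ell$-free graph with maximum degree $\Delta$, then
\[
\omega'_t(G)\le T_t(\Delta)+O(\Delta^{t-3/2}).
\]
In particular, $\omega'_t(G)<\Delta^t$ if $\Delta$ is sufficiently large.
\end{theorem}

For $t\in\{3,4,6\}$, generalized polygons show that the coefficients of both $\Delta^t$ and $\Delta^{t-1}$ in this bound are best possible.
We do not know whether the error term can be removed altogether.

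Our second result concerns even cycles.
It replaces the bound $o(\Delta^t)$ by a smaller power of $\Delta$ for every even length at least $2t$.

\begin{theorem}\label{thm:even}
For $k\ge t\ge2$, if $G$ is a $C_{2k}$-free graph with maximum degree $\Delta\ge1$, then the following holds:
\begin{itemize}
\item[\rm(i)] If the line graph of $G$ has diameter at most $t$, then $|E(G)|\le2^{t+4}(16k)^{\lfloor t/2\rfloor}\Delta^{\lceil t/2\rceil}$.
\item[\rm(ii)] $\omega'_t(G)\le2^{t+4}(48k)^{t-p}\Delta^{p}$, where $p=\max\{\lceil t/2\rceil,\,2t-k-1\}$.
\end{itemize}
\end{theorem}

Consider the rooted tree of height $\lceil t/2\rceil$ in which every vertex above the last level has degree $\Delta$.
It has at least $(\Delta-1)^{\lceil t/2\rceil}$ edges, and its line graph has diameter at most $t$.
Hence (i) gives the correct order in the problem of Erd\H os and Ne\v set\v ril for $C_{2k}$-free graphs, for all $k\ge t$.
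For $t\in\{3,4,6\}$, the order jumps to $\Delta^t$ as soon as $k<t$, again by generalized polygons.
The exponent in (ii) equals $\lceil t/2\rceil$, and so is best possible, whenever $2k\ge3t-3$.
This includes every $k\ge t$ when $t=3$.
We do not determine the best exponent in (ii) when $2t\le2k<3t-3$.

Our third result solves Problem~\ref{prob:color}.
It shows that no saving results even from forbidding all odd cycles of length less than $3t$ at once.

\begin{theorem}\label{thm:color}
For odd $t\ge3$, there is a constant $c_t>0$ with the following property.
For every sufficiently large $\Delta$, there is a graph $G$ with no odd cycle of length less than $3t$ such that $\Delta(G)\le\Delta$ and $\chi_t(G)\ge c_t\Delta^t$.
\end{theorem}

Thus $\ell_t$ exists and equals $3t$.
Together, Theorems~\ref{thm:KP} and~\ref{thm:color} give the order of $\chi_t(\Delta,\ell)$ for all $t$ and all odd $\ell$.

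Our starting point for Problem~\ref{prob:clique} is an idea of Cho, Choi, Kim, and Park~\cite[Lemma 2.1]{CCKP}.
In a bipartite graph, they regard the edges of a matching in a $2$-strong clique as the vertices of a digraph, whose arcs record how two edges are joined.
The clique condition then says that this digraph is semi-complete.
Their arcs are directed by the bipartition.
Ours are directed by an orientation of small out-degree that the forbidden cycle provides, and this leads to Theorems~\ref{thm:odd} and~\ref{thm:even}.
For Theorem~\ref{thm:color} we realize the arcs of a nearly complete digraph as paths of length $t$.
The main step there is a different one, namely a random gluing that makes up for the missing arcs.

Section~\ref{sec:prelim} defines the auxiliary digraph and constructs the orientations.
Theorems~\ref{thm:odd} and~\ref{thm:even} are proved in Section~\ref{sec:clique}, and Theorem~\ref{thm:color} is proved in Section~\ref{sec:color}.

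\section{Preliminaries}\label{sec:prelim}

We write $N_H(v)$ and $\deg_H(v)$ for the neighborhood and the degree of $v$ in a subgraph $H$ of $G$.
Distances are always measured in $G$.
A graph is {\it $d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

A {\it $K$-orientation} of a set of edges of $G$ assigns a direction to each edge of the set so that every vertex is the tail of at most $K$ edges.
The other edges of $G$ remain unoriented.
By repeatedly removing a vertex of minimum degree, we see that the edge set of a $d$-degenerate graph has a $d$-orientation.
Given a $K$-orientation, a step of a walk in $G$ is {\it cheap} if it traverses an oriented edge from its tail to its head, and it is {\it expensive} otherwise.

For a set $F\subseteq E(G)$ and an integer $p$ with $1\le p\le t$, let $D_p(F)$ be the digraph with vertex set $F$ in which $(e,f)$ is an arc if some walk of length at most $t$ starts at an endpoint of $e$, has $f$ as its last edge, and has at most $p$ expensive steps.
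Note that $D_p(F)$ has a loop at every vertex.
An ordered pair $(e,f)\in F\times F$ is {\it linked} if at least one of $(e,f)$ and $(f,e)$ is an arc, and $D_p(F)$ is {\it semi-complete} if all pairs are linked.

Our first lemma says that such a digraph is small if it is semi-complete, or even half-way to being so.
A count of the same type underlies the result of Pineda-Villavicencio and Wood~\cite{PW} that graphs of bounded arboricity and diameter $d$ have $O(\Delta^{\lfloor d/2\rfloor})$ vertices.

\begin{lemma}\label{lem:digraph}
Let $G$ be a graph with maximum degree $\Delta\ge1$, with a $K$-orientation of some of its edges, where $K\ge1$.
Let $F\subseteq E(G)$ and $1\le p\le t$.
If at least half of the pairs in $F\times F$ are linked in $D_p(F)$, then $|F|\le2^{t+4}K^{t-p}\Delta^p$.
\end{lemma}

\begin{proof}
We may assume that $K\le\Delta$.
There are fewer than $2^{t+1}$ ways to choose a length $i\le t$ and to specify which of the $i$ steps are expensive.
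If $j\le p$ steps are specified, then at most $K^{i-j}\Delta^j\le K^{t-p}\Delta^p$ walks from a given vertex follow this pattern.
Since an edge has two endpoints, every vertex of $D_p(F)$ has out-degree at most $2^{t+2}K^{t-p}\Delta^p$.
On the other hand, an arc accounts for at most two linked pairs, so $D_p(F)$ has at least $|F|^2/4$ arcs.
The lemma follows by comparing the two counts.
\end{proof}

The next two lemmas provide the orientations.
The first is a form of the breadth-first search argument of Bondy and Simonovits~\cite{BS}, and we include a short proof.

\begin{lemma}\label{lem:even}
For $k\ge2$, let $v$ be a vertex of a $C_{2k}$-free graph $G$.
Then the set of edges with an endpoint within distance $k-1$ of $v$ has an $8k$-orientation.
\end{lemma}

\begin{proof}
Let $N_i$ be the set of vertices at distance $i$ from $v$, and fix a breadth-first search tree rooted at $v$.
Suppose that for some $i\in\{1,\ldots,k-1\}$, there is a connected bipartite subgraph $J$ of $G$ with minimum degree at least $2k$ and with parts $A\subseteq N_i$ and $B\subseteq N_i\cup N_{i+1}$.
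Let $z$ be the lowest common ancestor of the vertices of $A$, say $z\in N_{i-h}$, where $1\le h\le i$.
Color each vertex of $A$ with the child of $z$ that lies on its tree path to $z$.
At least two colors appear, and $J$ is connected, so some $b\in B$ has neighbors $a,a'$ in $J$ of different colors.

Since $J-\{a,a'\}$ has minimum degree at least $2k-2$, it contains a path of length $2(k-h)-1$ starting at $b$.
This path ends at a vertex $a''\in A$.
By symmetry, we may assume that $a$ and $a''$ have different colors.
Adding the edge $ab$ and the tree paths from $a$ and $a''$ to $z$ produces a cycle of length $2(k-h)+2h=2k$, which is a contradiction.

Hence, for $0\le i\le k-1$, the edges between $N_i$ and $N_{i+1}$ form a $(2k-1)$-degenerate graph; for $i=0$ they form a star.
A graph with minimum degree at least $4k-1$ has a bipartite subgraph with minimum degree at least $2k$, as a maximum cut shows.
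So the edges inside $N_i$ form a $(4k-2)$-degenerate graph.
We orient these graphs separately, and every vertex gets out-degree at most $2(2k-1)+(4k-2)\le8k$.
\end{proof}

A forbidden odd cycle does not make balls sparse, since the graph may be bipartite.
However, it does make the graph sparse along the shorter odd cycles through a given vertex.
The proof uses a random coloring to keep paths disjoint, as in the color-coding method of Alon, Yuster, and Zwick~\cite{AYZ}.

\begin{lemma}\label{lem:odd}
For $t\ge2$ and odd $\ell\ge2t+1$, let $v$ be a vertex of a $C_\ell$-free graph $G$.
Let $S$ be the set of vertices that are joined to $v$ by two internally disjoint paths of lengths $t$ and $t+1$.
Then the set of edges with an endpoint in $S$ has a $K$-orientation, where $K=2(4^{2t+1}\ell+2t)$.
\end{lemma}

\begin{proof}
If $\ell=2t+1$, then $S$ is empty, so assume that $\ell\ge2t+3$.
For each $x\in S$, fix internally disjoint paths $P_x$ and $Q_x$ from $v$ to $x$ of lengths $t$ and $t+1$, respectively.
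It suffices to show that the edges with an endpoint in $S$ form a $K$-degenerate graph.
Suppose not.
Then some of these edges form a graph $J$ with $n$ vertices and more than $(4^{2t+1}\ell+2t)n$ edges.

Write each edge of $J$ as $xz$ with $x\in S$, making an arbitrary choice if both endpoints are in $S$.
Discard the edge if $z$ lies on $P_x\cup Q_x$.
This removes at most $2tn$ edges.
Now color the vertices of $G-v$ independently and uniformly at random with the colors $1,2,3,4$.
A remaining edge $xz$ {\it survives} if $x$ has color $1$, $z$ has color $2$, all internal vertices of $P_x$ have color $3$, and all internal vertices of $Q_x$ have color $4$.
These conditions concern $2t+1$ distinct vertices, so they hold with probability $4^{-(2t+1)}$.
Fix a coloring in which more than $\ell n$ edges survive.

The surviving edges contain a subgraph of minimum degree greater than $\ell$, and each of them joins colors $1$ and $2$.
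Since $\ell-2t-1$ is even and positive, they contain a path $R$ of length $\ell-2t-1$ whose ends $x$ and $x'$ both have color $1$.
Both $x$ and $x'$ are incident with surviving edges, so the internal vertices of $P_x$ have color $3$ and those of $Q_{x'}$ have color $4$.
Thus $P_x\cup R\cup Q_{x'}$ is a cycle of length $t+(\ell-2t-1)+(t+1)=\ell$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:odd} and~\ref{thm:even}}\label{sec:clique}

We begin with odd cycles.
As in the proof of Theorem~\ref{thm:CCJK} in~\cite{CCJK}, we charge the edges of the clique to walks from a vertex of largest degree in the clique.
This can fail only at edges that lie on a $C_{2t+1}$ through that vertex, and we use a semi-complete digraph to bound the resulting excess.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $H$ be the subgraph of $G$ formed by a maximum $t$-strong clique.
We may assume that $\Delta$ is sufficiently large and that $|E(H)|>T_t(\Delta)\ge\Delta^t/2$.
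Let $d=\Delta(H)$, and let $v$ be a vertex with $\deg_H(v)=d$.
At most $2\sum_{i=0}^{t-1}(\Delta-1)^i\le2\Delta^{t-1}$ vertices are within distance $t-1$ of an endpoint of a fixed edge of $H$, and they cover all edges of $H$.
So $|E(H)|\le2\Delta^{t-1}d$, which gives $d\ge\Delta/4$.

Let $S$ and $K$ be as in Lemma~\ref{lem:odd}, and fix a $K$-orientation of the edges with an endpoint in $S$.
Note that $K$ depends only on $t$ and $\ell$.

\begin{claim}\label{claim:few}
For $m\ge2K$, the number of vertices $x\in S$ with $\deg_H(x)\ge m$ is at most $2^{t+5}K\Delta^{t-1}/m$.
\end{claim}

\begin{proof}
Let $F$ be the set of oriented edges of $H$ whose heads are in $S$.
We show that $D_{t-1}(F)$ is semi-complete.
Let $e,f\in F$, and let $P$ be a path of length at most $t-1$ from an endpoint of $e$ to an endpoint of $f$.
Let $W$ be the walk $P$ followed by $f$, and let $W'$ be the reverse of $P$ followed by $e$.
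It suffices to show that $W$ or $W'$ has at most $t-1$ expensive steps.

This is clear if $P$ has length $0$.
If $P$ ends at the tail of $f$, then the last step of $W$ is cheap.
Otherwise, $P$ ends at a vertex of $S$, so the last edge of $P$ is oriented, and one of $W$ and $W'$ traverses it by a cheap step.
Thus $D_{t-1}(F)$ is semi-complete, and $|F|\le2^{t+4}K\Delta^{t-1}$ by Lemma~\ref{lem:digraph}.
The claim follows, since a vertex $x\in S$ with $\deg_H(x)\ge m$ is the head of at least $m-K\ge m/2$ edges of $F$.
\end{proof}

Let $X$ be the set of vertices at distance exactly $t$ from $v$.
For $x\in X$, let $w(x)$ be the number of shortest paths from $v$ to $x$.
Define
\begin{align*}
X_1&=\{x\in X\mid w(x)\ge\deg_H(x)\},\\
X_2&=\{x\in(X\cap S)\setminus X_1\mid w(x)\ge d-\sqrt\Delta\},\\
Y&=\{x\in S\mid\deg_H(x)\ge\sqrt\Delta\}.
\end{align*}
Every $x\in X_2$ satisfies $\deg_H(x)>w(x)\ge\Delta/8$.
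Hence, by Claim~\ref{claim:few},
\begin{equation}\label{eq:sizes}
|X_2|=O(\Delta^{t-2})\qquad\text{and}\qquad|Y|=O(\Delta^{t-3/2}).
\end{equation}

We split $E(H)$ into three parts.
Let $E_1$ consist of the edges with an endpoint in $X_1\cup X_2$.
Let $E_2$ consist of the other edges with an endpoint within distance $t-1$ of $v$, and let $E_3$ consist of the remaining edges.

\begin{claim}\label{claim:near}
$|E_1|+|E_2|\le T_t(\Delta)+|X_2|\sqrt\Delta$.
\end{claim}

\begin{proof}
Let $\mathcal P$ be the set of paths in $G$ that start at $v$ and have length between $1$ and $t$, so $|\mathcal P|\le T_t(\Delta)$.
Let $\mathcal P_1$ be the set of those that end in $X_1\cup X_2$.
We have $\deg_H(x)\le w(x)$ for $x\in X_1$, and $\deg_H(x)\le d\le w(x)+\sqrt\Delta$ for $x\in X_2$.
Therefore, $|E_1|\le|\mathcal P_1|+|X_2|\sqrt\Delta$.

For each edge $ab\in E_2$, named so that $\dist(v,a)\le\dist(v,b)$, take a shortest path from $v$ to $a$ and append $ab$.
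The result is a path in $\mathcal P\setminus\mathcal P_1$ whose last edge is $ab$.
Thus $|E_2|\le|\mathcal P\setminus\mathcal P_1|$, and the claim follows.
\end{proof}

\begin{claim}\label{claim:far}
Every edge in $E_3$ has both endpoints in $Y$.
\end{claim}

\begin{proof}
Let $xy\in E_3$, so both $x$ and $y$ have distance at least $t$ from $v$.
For $z\in\{x,y\}$, let $U_z=\{u\in N_H(v)\mid\dist(u,z)\le t-1\}$.
If $U_z\ne\emptyset$, then $z\in X$ and $w(z)\ge|U_z|$.
Since $x,y\notin X_1$ and $|N_H(v)|=d$, neither $U_x$ nor $U_y$ is equal to $N_H(v)$.
On the other hand, for each $u\in N_H(v)$, the edges $uv$ and $xy$ are joined by a path of length at most $t-1$, and this path cannot start at $v$.
So $U_x\cup U_y=N_H(v)$.

It follows that there are vertices $u\in U_x\setminus U_y$ and $u'\in U_y\setminus U_x$, and that $x,y\in X$.
Take a shortest path from $v$ to $x$ through $u$, and a shortest path from $v$ to $y$ through $u'$.
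A common vertex other than $v$ would occupy the same position on both paths, which would give $u\in U_y$.
Hence the two paths and the edge $xy$ form a $C_{2t+1}$, and so $x,y\in S$.

Since $x\notin X_1\cup X_2$, we now have $w(x)<d-\sqrt\Delta$.
Since $y\notin X_1$, we obtain
\[
\deg_H(y)>w(y)\ge|U_y|\ge d-|U_x|\ge d-w(x)>\sqrt\Delta.
\]
Thus $y\in Y$, and $x\in Y$ by symmetry.
\end{proof}

By Claim~\ref{claim:far}, every edge in $E_3$ is oriented and has its tail in $Y$, so $|E_3|\le K|Y|$.
Together with Claim~\ref{claim:near} and \eqref{eq:sizes}, this yields
\[
|E(H)|\le T_t(\Delta)+|X_2|\sqrt\Delta+K|Y|=T_t(\Delta)+O(\Delta^{t-3/2}).
\]
The right side equals $\Delta^t-(t-2)\Delta^{t-1}+O(\Delta^{t-3/2})$, which is less than $\Delta^t$ for $t\ge3$ and large $\Delta$.
\end{proof}

For even cycles, many more edges are oriented, and so the semi-complete digraph saves more than one factor of $\Delta$.

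\begin{proof}[Proof of Theorem~\ref{thm:even}]
We use the following fact in both parts.
Let $P$ be a path of length at most $t-1$ that joins two edges $e$ and $f$ and has at most $j$ unoriented edges.
An oriented edge is expensive in exactly one direction, so $P$ and its reverse have at most $t-1+j$ expensive steps in total.
Take the direction with fewer expensive steps, and append $f$ or $e$ accordingly.
This shows that, for every set $F$ containing $e$ and $f$,
\begin{equation}\label{eq:linked}
(e,f)\text{ is linked in }D_p(F)\text{ whenever }p\ge\left\lfloor\frac{t-1+j}{2}\right\rfloor+1.
\end{equation}

(i) Fix an edge $uv$.
Every edge of $G$ has an endpoint within distance $t-1\le k-1$ of $u$ or $v$.
Applying Lemma~\ref{lem:even} to $u$ and to $v$, we obtain a $16k$-orientation of $E(G)$; an edge that is oriented twice keeps its first direction.
By \eqref{eq:linked} with $j=0$, the digraph $D_{\lceil t/2\rceil}(E(G))$ is semi-complete.
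Now (i) follows from Lemma~\ref{lem:digraph}.

(ii) Let $F$ be a maximum $t$-strong clique of $G$.
For all $e,f\in F$, fix a path $P(e,f)$ of length at most $t-1$ from an endpoint of $e$ to an endpoint of $f$, in such a way that $P(f,e)$ is the reverse of $P(e,f)$.
In particular, $P(e,e)$ is a single vertex.
Let $\pi(e,f)$ be the first vertex of $P(e,f)$.

Choose $e,f,g_1,g_2,g_3\in F$ independently and uniformly at random, and let $Z$ be the set of endpoints of $g_1,g_2,g_3$.
Given $e$, the four vertices $\pi(e,f)$, $\pi(e,g_1)$, $\pi(e,g_2)$, $\pi(e,g_3)$ are independent and identically distributed.
They take at most two values, so at most one of them differs from all of the other three.
Hence, with probability at least $3/4$, we have $\pi(e,f)=\pi(e,g_i)$ for some $i$, and then $\pi(e,f)$ is within distance $t-1$ of $Z$.
The same holds for $\pi(f,e)$.
We can therefore fix $g_1,g_2,g_3$ so that, for at least half of the pairs $(e,f)\in F\times F$, both ends of $P(e,f)$ are within distance $t-1$ of $Z$.
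Call these pairs {\it good}.

Since $|Z|\le6$, Lemma~\ref{lem:even} gives a $48k$-orientation of the edges with an endpoint within distance $k-1$ of $Z$.
If $(e,f)$ is good, then every edge among the first $k-t+1$ or the last $k-t+1$ edges of $P(e,f)$ is oriented.
So $P(e,f)$ has at most $j=\max\{0,3t-2k-3\}$ unoriented edges.
Since
\[
\left\lfloor\frac{t-1+j}{2}\right\rfloor+1=\max\{\lceil t/2\rceil,\,2t-k-1\}=p,
\]
every good pair is linked in $D_p(F)$ by \eqref{eq:linked}.
Now (ii) follows from Lemma~\ref{lem:digraph}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:even} has a counterpart for vertices.
Let $t\ge2$ and $2k\ge3t$, and let $Q$ be a set of vertices that are pairwise within distance $t$ in a $C_{2k}$-free graph with maximum degree $\Delta$.
Attach $\Delta$ new pendent edges to each vertex of $Q$.
They form a $(t+1)$-strong clique of size $|Q|\Delta$ in a $C_{2k}$-free graph with maximum degree at most $2\Delta$.
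Hence $|Q|=O(\Delta^{\lfloor t/2\rfloor})$, and trees show that this order is best possible.
In contrast, such graphs may need $\Theta(\Delta^t/\log\Delta)$ colors at distance $t$, by Theorem~\ref{thm:KP}~(i).
\end{remark}

\section{Proof of Theorem~\ref{thm:color}}\label{sec:color}

Throughout this section, $t\ge3$ is odd and $q\ge2$ is an integer.
A {\it word} is a sequence $x=(x_i)_{i\in\mathbb Z_t}$ with entries in $\{1,\ldots,q\}$.
Two words {\it meet} if they agree in at least one coordinate.
A uniformly random word meets a given word with probability at most $t/q$.

Let $B$ be the graph whose vertices are the pairs $(i,x)$, where $i\in\mathbb Z_t$ and $x$ is a word, and whose edges join $(i,x)$ to $(i+1,y)$ whenever $x$ and $y$ differ in coordinate $i$ and in no other coordinate.
This graph is $2(q-1)$-regular.
We call the vertices $(0,x)$ {\it terminals}, and we note that no two terminals are adjacent.
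The graph $B$ is a variant of the circular constructions of Kang and Pirot~\cite{KP16,KP18}.
The feature that we need is that every edge changes the word.

\begin{lemma}\label{lem:block}
The following holds for $B$:
\begin{itemize}
\item[\rm(i)] If two words $x$ and $y$ do not meet, then the terminals $(0,x)$ and $(0,y)$ are joined by a path of length $t$.
\item[\rm(ii)] Every odd cycle has length at least $3t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Start at $(0,x)$ and replace $x_i$ by $y_i$ for $i=0,1,\ldots,t-1$ in turn.

(ii) Let $C$ be an odd cycle of $B$.
Let $L_i$ be the set of vertices with first entry $i$, and let $n_i$ be the number of edges of $C$ between $L_i$ and $L_{i+1}$.
Since $n_{i-1}+n_i=2|V(C)\cap L_i|$, all the numbers $n_i$ have the same parity.
Their sum is the length of $C$, so they are all odd.
As we go once around $C$, coordinate $i$ of the word changes exactly $n_i$ times and returns to its original value.
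Hence $n_i\ne1$, and so $n_i\ge3$ for every $i$.
\end{proof}

By (i), almost all pairs of terminals must receive distinct colors.
However, these constraints alone can be satisfied with $q$ colors, by giving $(0,x)$ the color $x_0$.
We rule out such colorings by placing each terminal in several copies of $B$, with unrelated words.
Gluing copies of a graph along a random structure of large girth is a classical device~\cite{EH,NR}.
Here it can be done at the cost of only a constant factor in the degree, for the following reason: within one copy, all terminals of a color class meet a single word.

Let $r=t+1$ and $c=tr+1$, and assume that $q>t^{rc}$.
Let $n$ be a multiple of $4r$, and let $M=nq^t/(4r)$.
Take $rn$ disjoint copies of $B$, called {\it blocks}, and divide them into $r$ families of $n$ blocks each.
A {\it joint} is an $r$-tuple consisting of one terminal from each family.
The {\it incidence graph} of a list of joints is the bipartite graph in which each joint of the list is adjacent to the $r$ blocks containing its terminals.
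A {\it labeling} assigns a word to every block.
A joint {\it fits} a labeling if, for each of its $r$ terminals, the word of the terminal meets the label of its block.

\begin{lemma}\label{lem:joints}
If $n$ is sufficiently large, then there is a set $\mathcal J$ of at least $M/2$ joints such that the following holds:
\begin{itemize}
\item[\rm(i)] No two joints in $\mathcal J$ share a terminal.
\item[\rm(ii)] The incidence graph of $\mathcal J$ has no cycle of length at most $6t$.
\item[\rm(iii)] For every labeling, fewer than $cn$ joints in $\mathcal J$ fit it.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a list of $M$ joints independently and uniformly at random.
Each family has $nq^t$ terminals, so the expected number of pairs of joints that share a terminal is at most
\[
\binom M2\frac{r}{nq^t}\le\frac M8.
\]
A random joint is adjacent to two given distinct blocks with probability at most $n^{-2}$.
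So the expected number of cycles of length $2h$ in the incidence graph is at most $M^h(rn)^hn^{-2h}\le q^{th}$.
The sum of these bounds over $2\le h\le3t$ does not depend on $n$, so it is at most $M/8$ when $n$ is large.
By Markov's inequality, with probability at least $1/2$, the total number of such pairs and cycles is at most $M/2$.

A random joint fits a given labeling with probability at most $(t/q)^r$.
Hence, the probability that at least $cn$ joints of the list fit this labeling is at most
\[
\binom{M}{cn}\left(\frac tq\right)^{rcn}
\le\left(\frac{3M}{cn}\cdot\frac{t^r}{q^r}\right)^{cn}
\le\left(\frac{t^r}{q}\right)^{cn},
\]
where the last inequality holds since $3M/(cn)\le q^t$ and $r=t+1$.
There are $q^{trn}=q^{(c-1)n}$ labelings.
So the probability that this happens for some labeling is at most $(t^{rc}/q)^n$, which is less than $1/2$ when $n$ is large.

Therefore, some list satisfies (iii) and has at most $M/2$ pairs and cycles that violate (i) or (ii).
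We obtain $\mathcal J$ by deleting one joint from each of them.
\end{proof}

We are now ready to construct the graph in Theorem~\ref{thm:color}.

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $q=\lfloor\Delta/(2r)\rfloor+1$, where $\Delta$ is large enough that $q>t^{rc}$, and let $\mathcal J$ be given by Lemma~\ref{lem:joints}.
Let $G$ be obtained from the $rn$ blocks by identifying the $r$ terminals of each joint in $\mathcal J$ into one vertex, which we also call a joint.
By Lemma~\ref{lem:joints}~(i), distinct joints give distinct vertices, and every block remains a copy of $B$.
Since no edge joins two terminals, $G$ is simple, and each of its edges belongs to exactly one block.
Moreover, $\Delta(G)\le2r(q-1)\le\Delta$.

\begin{claim}\label{claim:girth}
Every odd cycle of $G$ has length at least $3t$.
\end{claim}

\begin{proof}
Suppose that $C$ is an odd cycle of length less than $3t$.
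By Lemma~\ref{lem:block}~(ii), the edges of $C$ do not all belong to one block.
Split $C$ into maximal subpaths whose edges belong to one block, and let $h$ be their number, so $2\le h<3t$.
Consecutive subpaths lie in different blocks and share a joint, and these $h$ joints are distinct.
The blocks and joints thus form a closed walk of length $2h$ in the incidence graph that repeats no edge.
This walk contains a cycle of length less than $6t$, which contradicts Lemma~\ref{lem:joints}~(ii).
\end{proof}

\begin{claim}\label{claim:class}
If the joints in a set $I\subseteq\mathcal J$ have pairwise distance greater than $t$ in $G$, then $|I|<cn$.
\end{claim}

\begin{proof}
For each block that contains a member of $I$, choose one such member, and label the block with the word of that member in the block.
Label the other blocks arbitrarily.
By Lemma~\ref{lem:block}~(i), any two members of $I$ in the same block have words that meet, and every word meets itself.
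So every joint in $I$ fits this labeling, and $|I|<cn$ by Lemma~\ref{lem:joints}~(iii).
\end{proof}

By Claim~\ref{claim:class}, every color in a distance-$t$ coloring of $G$ is used on fewer than $cn$ joints.
Therefore,
\[
\chi_t(G)\ge\frac{|\mathcal J|}{cn}\ge\frac{q^t}{8rc}\ge\frac{\Delta^t}{8rc\,(2r)^t}.
\]
Since $r$ and $c$ depend only on $t$, this inequality and Claim~\ref{claim:girth} prove the theorem.
\end{proof}

\begin{remark}
Claim~\ref{claim:class} bounds the number of joints in every possible color class.
Hence, the lower bound in Theorem~\ref{thm:color} also holds for the fractional version of the distance-$t$ chromatic number.
\end{remark}

\end{document}
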